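\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\xican}{\xi_{\mathrm{can}}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Rational homology ball fillings of Brieskorn spheres]{Rational homology ball fillings of Brieskorn spheres\\ without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y=\Sigma(a_1,\dots,a_n)$ be a Brieskorn sphere with its canonical orientation. We give a short proof that no contact structure on $-Y$ is symplectically filled by a rational homology ball, and that neither is the Milnor fillable structure on $Y$, unless $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $\Sigma(2,3,6k+1)$. This is a theorem of Alfieri, Cavallo and Matkovi\v c, who for $n>3$ assume that the structure on $-Y$ has no half convex Giroux torsion. Our proof does not need this assumption, and it uses neither Floer homology nor a classification of contact structures on Seifert fibred spaces.
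\end{abstract}

\maketitle

\section{Introduction}
A compact symplectic 4-manifold $(X,\omega)$ is a \emph{symplectic filling} of a contact 3-manifold $(M,\xi)$ if $M$ is the oriented boundary of $X$ and $\omega$ is positive on $\xi$; Stein domains are the basic examples. We only consider fillings of rational homology spheres, so that $\omega$ can always be deformed near the boundary to give a strong filling \cite{Eliashberg}. The fillings with the least homology are the \emph{rational homology balls}, for which $H_i(X;\Q)=0$ when $i>0$.

For $n\geq3$ and pairwise coprime integers $2\leq a_1<\dots<a_n$, the \emph{Brieskorn sphere} $\Sigma(a_1,\dots,a_n)$ is the Seifert fibred homology sphere whose singular fibres have orders $a_1,\dots,a_n$. It is the link of a complex surface singularity, which gives it a \emph{canonical orientation} and the \emph{Milnor fillable} contact structure $\xican$. A domain in $\C^2$ bounded by a homology sphere is acyclic, so obstructions to rational homology ball fillings bear on the following conjecture \cite[Conjecture 3.3]{Gompf}.

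\begin{conj}[Gompf]\label{conj:Gompf}
Neither orientation of $\Sigma(a_1,\dots,a_n)$ bounds a pseudo-convex domain in $\C^2$.
\end{conj}

\begin{remark}\label{rem:notation}
For $e_0\in\Z$ and $t_i\in\Q$, let $M=M(e_0;t_1,\dots,t_n)$ be obtained from the circle bundle over $S^2$ with Euler number $e_0$ by surgery on $n$ fibres, with coefficients $-1/t_i$ relative to the fibration framing. We set $e(M)=e_0+\sum t_i$. A canonically oriented Brieskorn sphere can be written as $Y=M(e_0;r_1,\dots,r_n)$, where $r_i\in(0,1)$ has denominator $a_i$ and $e(Y)=-1/(a_1\cdots a_n)$, see \cite{Saveliev}. Its \emph{standard graph} $\Gamma$ is star-shaped, with central framing $e_0$ and with legs given by the negative continued fractions of the $-1/r_i$. The plumbing $P_\Gamma$ is a resolution of the singularity. Its intersection form is unimodular and negative-definite, and its canonical class $K$ satisfies $K\cdot v=-v\cdot v-2$ for every vertex $v$.
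\end{remark}

Issa and McCoy deduced the following restriction from Donaldson's diagonalisation theorem \cite[Theorem 2]{IM}.

\begin{teo}[Issa--McCoy]\label{teo:IM}
If a canonically oriented Brieskorn sphere bounds a smooth rational homology ball, then its standard graph has $e_0=-1$.
\end{teo}

Mark and Tosun \cite{MT} showed that canonically oriented Brieskorn spheres are not hypersurfaces of contact type in the standard $\R^4$, and Etnyre, Ozbagci and Tosun \cite{EOT} excluded rational homology ball symplectic fillings for several families. The most general results are those of Alfieri, Cavallo and Matkovi\v c \cite[Theorems 1.4 and 1.5]{ACM}, which we prove in the following form.

\begin{teo}\label{teo:opposite}
Let $Y=\Sigma(a_1,\dots,a_n)$ be canonically oriented. Then no contact structure on $-Y$ has a rational homology ball symplectic filling.
\end{teo}

\begin{teo}\label{teo:canonical}
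Let $Y=\Sigma(a_1,\dots,a_n)$ be canonically oriented. If $\xican$ or its conjugate has a rational homology ball symplectic filling, then $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $\Sigma(2,3,6k+1)$ for some $k\geq1$.
\end{teo}

For $n>3$, Theorem \ref{teo:opposite} is proved in \cite{ACM} only for structures without half convex Giroux torsion. Cavallo and Matkovi\v c \cite{CM-half} later found Stein fillable structures with such torsion on other Seifert fibred spaces, and pointed out that it could still give counterexamples to Conjecture \ref{conj:Gompf}. Theorem \ref{teo:opposite} rules this out, and so confirms the conjecture for the non-canonical orientation.

The proofs in \cite{ACM} rest on Heegaard Floer homology and on the classifications of contact structures on Seifert fibred spaces in \cite{CM,CM-negative}; see \cite{BO,Cavallo} for related work on $\xican$. The only classifications we use are those on solid and thickened tori.

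The \emph{twisting} of a Legendrian knot isotopic to a regular fibre is its contact framing minus its fibration framing. A contact structure is \emph{zero-twisting} if some such knot has twisting zero. Otherwise, since stabilisation lowers the twisting by one, all the twistings are negative, and the structure is \emph{negative-twisting}. As in \cite{ACM} we treat these two cases of Theorem \ref{teo:opposite} separately, but here one operation serves for both: we attach symplectic 2-handles along the singular fibres, which discards the contact topology of their neighbourhoods. A negative-twisting structure then becomes tangent to the fibres, and the parity obstruction that \cite{ACM} obtains from Floer homology reduces to a homotopy of vector fields. A zero-twisting structure becomes a structure on a lens space which cannot be tight.

The handles are due to Gay \cite{Gay}, see also \cite{BE}, and our use of them resembles Baldwin's removal of stabilisations by capping off open books \cite{Baldwin}. In the negative-twisting case we use the normal form of Giroux \cite{Giroux-bundles} and Massot \cite{Massot}. In the zero-twisting case we compare signs at the singular fibres, an idea found in \cite{Wu} and \cite[Lemma 2.3]{ACM}.

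Theorem \ref{teo:canonical} reduces at once to a statement about the lattice $H_2(P_\Gamma;\Z)$.

\begin{prop}\label{prop:list}
Suppose that the standard graph of $Y=\Sigma(a_1,\dots,a_n)$ has $e_0=-1$, and that $(K+2x)^2\leq K^2$ for every $x\in H_2(P_\Gamma;\Z)$. Then $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $\Sigma(2,3,6k+1)$ for some $k\geq1$.
\end{prop}

This can also be extracted from Can and Karakurt's list of weakly elliptic Seifert homology spheres \cite[Theorem 1.13]{CK}. We prove it directly in Section \ref{sec:list}; like them, we use N\'emethi's function $\tau$ \cite{Nemethi}.

\section{Obstructing rational homology ball fillings}
We begin with the Milnor fillable structure.

\begin{proof}[Proof of Theorem \ref{teo:canonical}]
Changing the sign of the symplectic form conjugates the contact structure, so we may assume that a rational homology ball $W$ fills $\xican$. By \cite{Gompf-Stein}, the number $c_1^2-3\sigma-2\chi$ is the same for all almost complex 4-manifolds bounded by $(Y,\xican)$. It equals $-2$ for $W$ and $K^2+|\Gamma|-2$ for $P_\Gamma$, where $|\Gamma|$ is the number of vertices. Hence $K^2=-|\Gamma|$.

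By Donaldson's theorem \cite{Donaldson} applied to $P_\Gamma\cup-W$, the form on $H_2(P_\Gamma;\Z)$ is diagonalisable. In a diagonal basis the characteristic vector $K+2x$ has odd coordinates, so $(K+2x)^2\leq-|\Gamma|=K^2$. We conclude by Theorem \ref{teo:IM} and Proposition \ref{prop:list}.
\end{proof}

For the other orientation we need some convex surface theory. Let $V_i\subset M(e_0;t_1,\dots,t_n)$ be the solid torus glued in by the $i$-th surgery. On $\partial V_i$, let $\mu$ be the meridian of the fibre that was removed and let $f$ be the regular fibre, oriented so that $\mu\cdot f=1$. We give the class $x\mu-yf$ the slope $y/x$. Then the fibre has slope $\infty$, the meridian of $V_i$ has slope $t_i$, and dividing slopes increase as one moves away from the core of $V_i$. Intervals of slopes are arcs of $\R\cup\{\infty\}$, run in the increasing direction. Two slopes are \emph{adjacent} if their primitive classes form a basis.

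We recall the following facts from \cite{Giroux-bif} and \cite[Sections 4 and 5]{Honda}.

\begin{teo}[Giroux, Honda]\label{teo:GH}
Let $V$ be a tight solid torus with meridian $t$ and convex boundary of dividing slope $s$.
\begin{enumerate}
\item One has $s\neq t$, and each rational slope in $(t,s]$ is realised by a boundary-parallel convex torus in $V$ with two dividing curves.
\item Suppose that $\partial V$ has two dividing curves. If $s$ is adjacent to $t$, then the characteristic foliation of $\partial V$ determines the contact structure up to isotopy relative to the boundary. If some slope in $(t,s)$ is adjacent to both $t$ and $s$, then, up to Giroux flexibility, $V$ is a tube $\{\rho\leq R\}$ in $(\R^2\times S^1,\ker(dz+\rho^2d\phi))$ with arbitrarily slightly perturbed boundary.
\end{enumerate}
Let $C$ be a tight thickened torus whose boundary components are convex, with two dividing curves each and with adjacent slopes $s_0$ and $s_1$.
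\begin{enumerate}
\setcounter{enumi}{2}
\item Either $C$ contains boundary-parallel convex tori of all rational slopes, or it is a basic slice. The relative Euler class of a basic slice is dual to $\pm(v_1-v_0)$, where $v_0,v_1$ are primitive classes of slopes $s_0,s_1$ such that the slope of $v_0+v_1$ lies in $(s_0,s_1)$.
\end{enumerate}
\end{teo}

The next lemma lets us raise the meridian of a solid torus to any slope below that of its boundary, whatever the contact structure inside.

\begin{lemma}\label{lemma:raise}
Let $X$ be a symplectic filling of $(M,\eta)$, where $M=M(e_0;t_1,\dots,t_n)$ and $e(M)>0$. Suppose that $\partial V_i$ is convex of slope $s$, and let $t'$ be a rational number with $t_i\leq t'<s\leq\infty$. Let $M'$ be obtained by replacing $t_i$ with $t'$. Then $M'$ has a contact structure which agrees with $\eta$ outside the interior of $V_i$ and has a symplectic filling $X'$ with $b_1(X')=b_1(X)$ and $b_2^+(X')=b_2^+(X)$.
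\end{lemma}

\begin{proof}
There is a finite increasing sequence of consecutively adjacent slopes from $t_i$ to $t'$, and $e$ stays positive along it. So we may assume that $t'$ is adjacent to $t_i$, that is, $t'$ is a framing of the core of $V_i$. Let $X'$ be obtained by attaching a 2-handle along the core with this framing. The rational longitude of the core has slope $t_i-e(M)$, since this is the filling slope for which $e$ vanishes. If $a$ and $a'$ are the denominators of $t_i$ and $t'$, the framed core therefore has rational self-linking number
\[
-\frac{a'\,(t'-t_i+e(M))}{a\,e(M)}<0\:.
\]
Hence the handle changes neither $b_1$ nor $b_2^+$.

Choose a slope in $(t',s)$ adjacent to $t'$. By Theorem \ref{teo:GH} (1) and (2), $V_i$ contains a standard tube $U$ around a transverse core, whose characteristic slopes go beyond $t'$. This is Gay's condition for attaching the handle symplectically \cite[Theorem 1.1]{Gay}; we describe his handle in toric coordinates.

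Take angles $(\phi,z)$ on $U$ such that the $\phi$-circles are meridians and the $z$-circles have slope $t'$. Then $\eta|_U=\ker(p\,d\phi+q\,dz)$, where $(p,q)=\gamma(\rho)$ is a plane curve which starts at $(0,1)$, turns clockwise around the origin and crosses the positive $p$-axis. By shrinking $U$ and rescaling the form, we arrange that $\gamma$ lies in $\{0\leq p\leq1,\,q<2\}$ and ends with a segment $\{p=1,\,|q|\leq\delta\}$. After scaling $\omega$ and enlarging $X$ in its completion, we may assume that $X$ induces this contact form on $U$. Over $U$, the completion has coordinates $(p,q,\phi,z)$ with $\omega=dp\wedge d\phi+dq\wedge dz$, and with the $\phi$-circles collapsed along $p=0$.

Add to $X$ the part of the completion which lies over the rectangle $[0,1]\times[0,2]$, and collapse the $z$-circles along $q=2$ by a symplectic cut. The added piece is a 2-handle with core $\{p=0\}$ and framing $t'$. The new part of the boundary is the solid torus $\{p=1,\,-\delta\leq q\leq2\}$, on which $\omega$ restricts to $dq\wedge dz$. Choose a function $g$ with $g'>0$, equal to $q$ near $-\delta$ and to $q-2$ near $2$. Then $\ker(d\phi+g(q)\,dz)$ is a contact structure on this solid torus which extends $\eta|_{M\setminus U}$, and $\omega$ is positive on it.
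\end{proof}

We first apply the lemma to negative-twisting structures.

\begin{prop}\label{prop:negative}
Let $Y$ be a canonically oriented Brieskorn sphere, and let $X$ be a symplectic filling of a negative-twisting structure $\eta$ on $-Y$. Then $b_1(X)+b_2^+(X)$ is odd.
\end{prop}

\begin{proof}
We have $-Y=M(-e_0;-r_1,\dots,-r_n)$ and $e(-Y)>0$. Being fillable, $\eta$ is tight. Let $-m<0$ be its maximal twisting.

We recall how to put $\eta$ in normal form, see \cite{Giroux-bundles} and \cite[Proposition 5.5]{Massot}. After an isotopy, a regular fibre has a neighbourhood $N$ foliated by Legendrian fibres of twisting $-m$. Choose $n-1$ disjoint vertical annuli which cut the exterior of $N$ into neighbourhoods of the singular fibres, and make them convex. None of them has a boundary-parallel dividing arc, for its core could then be Legendrian realised with twisting greater than $-m$. So each dividing set consists of $2m$ spanning arcs, and by Giroux flexibility we may assume that the annuli, and invariant neighbourhoods of them, are foliated by Legendrian fibres. Thus we may assume that all the fibres outside the interiors of the $V_i$ are Legendrian of twisting $-m$. Each $\partial V_i$ is then convex, ruled by fibres which meet the dividing set $2m$ times.

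Fix $i$ and let $s=h/d$ be the dividing slope of $\partial V_i$, in lowest terms, so that $0<d\leq m$. By Theorem \ref{teo:GH} (1), $V_i$ contains a torus with two dividing curves of slope $s$, and hence a fibre of twisting $-d$. Therefore $d=m$, and $\partial V_i$ has two dividing curves. Moreover $-r_i<s$; otherwise $\infty\in(-r_i,s]$, and $V_i$ would contain a fibre of twisting zero.

Choose $b/a\in[-r_i,s)$ with $a>0$ and $ha-mb=1$, and use Lemma \ref{lemma:raise} to make it the meridian. The new solid torus is tight. Its meridian $\mu'=a\mu-bf$ and its dividing curves $\ell=hf-m\mu$ satisfy
\[
\mu'\cdot\ell=1\hspace{1cm}\text{and}\hspace{1cm}f=m\mu'+a\ell\:.
\]
Now consider $D^2\times\R/2\pi\Z$ with the contact form $a\,dx+my\,dz$. Its boundary is convex, divided by the two longitudes $\{x=0\}$. The orbits of $a\,\partial_z+m(x\partial_y-y\partial_x)$ are Legendrian, and they form a Seifert fibration whose regular fibre is $m$ meridians plus $a$ longitudes. By the uniqueness in Theorem \ref{teo:GH} (2), the new solid torus is contactomorphic to this model, by a map which matches the fibres on the boundary. Doing this for every $i$, we obtain a Seifert fibred space $M'$ with $e(M')>0$, a contact structure $\eta'$ tangent to all its fibres, and a filling $X'$ with the same $b_1$ and $b_2^+$ as $X$.

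Since $e(-M')<0$, the manifold $-M'$ is the unit circle bundle of a holomorphic orbifold line bundle of negative degree over a sphere. Resolving the quotient singularities of the disc bundle gives a complex surface $P$ with $\partial P=-M'$ and $b_1(P)=b_2^+(P)=0$, see \cite{Pinkham}. Put $Z=X'\cup P$, and let $\nu$ be a normal vector field along $M'$. An almost complex structure $J$ on $TZ|_{M'}$, compatible with the orientation, is determined up to homotopy by the nowhere zero vector field $J\nu$ on $M'$. On the side of $X'$ we can take $J\nu$ to be a Reeb field, which is transverse to $\eta'$. On the side of $P$ it is tangent to the fibres, and so lies in $\eta'$. The two fields are nowhere opposite, so they are homotopic and $Z$ is almost complex. Hence its Todd genus $\frac12(1-b_1(Z)+b_2^+(Z))$ is an integer. As $M'$ is a rational homology sphere, $b_1(Z)=b_1(X)$ and $b_2^+(Z)=b_2^+(X)$.
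\end{proof}

The zero-twisting case is where we use that there are at least three singular fibres.

\begin{prop}\label{prop:zero}
Let $Y$ be a canonically oriented Brieskorn sphere whose standard graph has $e_0=-1$. Then no zero-twisting structure on $-Y$ is symplectically fillable.
\end{prop}

\begin{proof}
Suppose that $\eta$ is a fillable structure on $-Y=M(1;-r_1,\dots,-r_n)$, and that $L$ is a Legendrian regular fibre of twisting zero. We choose the $V_i$ disjoint from $L$, each with a Legendrian push-off of $L$ as a fibre on its boundary, and we make $\partial V_i$ convex relative to this push-off. A curve of twisting zero misses the dividing set, so $\partial V_i$ has slope $\infty$. By Theorem \ref{teo:GH} (1) there is a concentric solid torus $N_i\subset V_i$ whose boundary has two dividing curves of slope $0$. We realise a fibre on $\partial N_i$ as a Legendrian ruling $L_i$, which has twisting $-1$. All fibres are oriented coherently.

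Take a convex vertical annulus $S$ between $L_i$ and $L$. Its dividing set consists of one arc with both ends on $L_i$, and possibly some essential circles. The complementary regions are one disc and some annuli, so
\[
|\rot(L_i)-\rot(L)|=|\chi(S_+)-\chi(S_-)|=1\:.
\]
Since $n\geq3$, two of the $L_i$ have the same rotation number; we relabel the fibres so that they are $L_1$ and $L_2$. Let $T$ be a vertical annulus from $L_1$ to $L_2$ in the exterior of $N_1\cup N_2\cup V_3\cup\dots\cup V_n$. The Euler class of $\eta$, relative to the tangents of $L_1$ and $L_2$, vanishes on $T$.

Now use Lemma \ref{lemma:raise} to raise the meridians of $V_3,\dots,V_n$ to $0$. We get a fillable, hence tight, structure on $M(1;-r_1,-r_2)$ which agrees with $\eta$ near $N_1\cup T\cup N_2$. In this manifold the exterior $C$ of $N_1\cup N_2$ is a thickened torus, namely the exterior of two fibres in the circle bundle with Euler number $1$. In the coordinates of $\partial N_1$, its boundary slopes are $0$ and $-1$. It contains no convex torus of slope $-r_1$, because this is the meridian of $N_1$. By Theorem \ref{teo:GH} (3), $C$ is a basic slice with $v_0=\mu$ and $v_1=-\mu-f$. Its relative Euler class therefore takes the value $\pm(2\mu+f)\cdot f=\pm2$ on $T$, a contradiction.
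\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:opposite}]
Suppose that a rational homology ball $W$ fills $(-Y,\eta)$. By Theorem \ref{teo:IM} we have $e_0=-1$, so $\eta$ is negative-twisting by Proposition \ref{prop:zero}. Then Proposition \ref{prop:negative} says that $b_1(W)+b_2^+(W)=0$ is odd, which is absurd.
\end{proof}

\section{Proof of Proposition \ref{prop:list}}\label{sec:list}
Put $F(x)=-\frac12\,x\cdot(x+K)$. Since $(K+2x)^2=K^2-8F(x)$, our hypothesis says that $F\geq0$. For every vertex $v$ one has
\begin{equation}\label{eq:step}
F(x+v)=F(x)+1-x\cdot v\:.
\end{equation}
Let $\tau(j)$ be the minimum of $F$ over the vectors whose coefficient at the central vertex $v_0$ is $j$. Thus $\tau\geq0$ and $\tau(0)=0$. We claim that
\begin{equation}\label{eq:tau}
\tau(j+1)-\tau(j)\leq\Delta(j):=1+j-\sum_{i=1}^n\lceil jr_i\rceil\:.
\end{equation}

Among the finitely many vectors which realise $\tau(j)$, choose $x$ with the largest sum of coefficients. By \eqref{eq:step}, $x\cdot v\leq0$ for every vertex $v\neq v_0$. Suppose that the $i$-th leg has framings $-c_1,\dots,-c_l$, and that $x$ has coefficients $x_1,\dots,x_l$ on it. With $x_0=j$ and $x_{l+1}=0$, these inequalities read $x_{u-1}+x_{u+1}\leq c_ux_u$. Downward induction on $u$ gives $x_{u-1}\leq[c_u,\dots,c_l]\,x_u$, where the brackets denote the negative continued fraction. Since $[c_1,\dots,c_l]=1/r_i$, we get $x_1\geq\lceil jr_i\rceil$. As $e_0=-1$, it follows that $x\cdot v_0\geq-j+\sum\lceil jr_i\rceil$. Now \eqref{eq:tau} follows from $\tau(j+1)\leq F(x+v_0)$ and \eqref{eq:step}.

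Let $B=a_1\cdots a_{n-1}$, and write $\{\cdot\}$ for the fractional part. Since $\sum r_i=1-\frac1{Ba_n}$, for $0\leq j<B$ we have
\begin{equation}\label{eq:Delta}
\Delta(j)=1+\frac{j}{Ba_n}-\sum_{i=1}^n\{-jr_i\}<1+\frac1{a_n}-\sum_{i=1}^{n-1}\{-jr_i\}\:.
\end{equation}
By the Chinese remainder theorem, as $j$ runs through $0,\dots,B-1$ the tuple $(\{-jr_i\})_{i<n}$ takes every value $(u_i/a_i)_{i<n}$ with $0\leq u_i<a_i$ exactly once. We have $\Delta(0)=1$. For $0<j<B$ the last sum in \eqref{eq:Delta} exceeds $1/a_n$, so the integer $\Delta(j)$ is at most $0$. Since
\[
0\leq\tau(B)\leq\Delta(0)+\dots+\Delta(B-1)\:,
\]
at most one of these terms is negative.

Consider the two values of $j$ for which $u_i=a_i-1$ when $i\leq n-2$, and $u_{n-1}$ is $a_{n-1}-1$ or $a_{n-1}-2$. One of them has $\Delta(j)\geq0$, and then \eqref{eq:Delta} gives
\begin{equation}\label{eq:final}
\frac1{a_1}+\dots+\frac1{a_n}+\frac1{a_{n-1}}>n-2\:.
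\end{equation}
If $n\geq4$ the left-hand side is at most $\frac12+\frac13+\frac{n-1}5<n-2$. Hence $n=3$, and \eqref{eq:final} reads $\frac1{a_1}+\frac2{a_2}+\frac1{a_3}>1$. This forces $a_2\leq5$, because $\frac12+\frac26+\frac17<1$, and the pairwise coprime solutions are
\[
(2,3,6k\pm1)\:,\qquad(3,4,5)\:,\qquad(2,5,7)\:,\qquad(2,5,9)\:.
\]
Finally, $\Sigma(2,3,6k-1)=M(-2;\frac12,\frac23,\frac{5k-1}{6k-1})$ and $\Sigma(2,5,9)=M(-2;\frac12,\frac35,\frac89)$ do not have $e_0=-1$. The remaining manifolds are those in the statement. \qed

\begin{thebibliography}{99}
\bibitem{ACM} A. Alfieri, A. Cavallo and I. Matkovi\v c, \emph{Brieskorn spheres and rational homology ball symplectic fillings}, arXiv:2605.13812.
\bibitem{Baldwin} J. Baldwin, \emph{Capping off open books and the Ozsv\'ath--Szab\'o contact invariant}, J. Symplectic Geom. \textbf{11} (2013), 525--561.
\bibitem{BE} J. Baldwin and J. Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. \textbf{357} (2013), 441--468.
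\bibitem{BO} M. Bhupal and B. Ozbagci, \emph{The Gompf $\theta$-invariant of canonical contact structures via Legendrian surgery}, arXiv:2605.21152.
\bibitem{CK} M. B. Can and \c C. Karakurt, \emph{Calculating Heegaard--Floer homology by counting lattice points in tetrahedra}, Acta Math. Hungar. \textbf{144} (2014), 43--75.
\bibitem{Cavallo} A. Cavallo, \emph{Brieskorn spheres with two fillable contact structures}, arXiv:2605.17567.
\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{Heegaard Floer homology and maximal twisting numbers}, arXiv:2604.28162.
\bibitem{CM-negative} A. Cavallo and I. Matkovi\v c, \emph{Fillable structures on negative-definite Seifert fibred spaces}, arXiv:2604.28174.
\bibitem{CM-half} A. Cavallo and I. Matkovi\v c, \emph{Stein fillable contact structures with half Giroux torsion}, arXiv:2610.24922.
\bibitem{Donaldson} S. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.
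\bibitem{Eliashberg} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.
\bibitem{EOT} J. Etnyre, B. Ozbagci and B. Tosun, \emph{Symplectic rational homology ball fillings of Seifert fibered spaces}, arXiv:2408.09292.
\bibitem{Gay} D. Gay, \emph{Symplectic 2-handles and transverse links}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1027--1047.
\bibitem{Giroux-bif} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000), 615--689.
\bibitem{Giroux-bundles} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001), 218--262.
\bibitem{Gompf-Stein} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.
\bibitem{Gompf} R. Gompf, \emph{Smooth embeddings with Stein surface images}, J. Topol. \textbf{6} (2013), 915--944.
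\bibitem{Honda} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.
\bibitem{IM} A. Issa and D. McCoy, \emph{On Seifert fibered spaces bounding definite manifolds}, Pacific J. Math. \textbf{304} (2020), 463--480.
\bibitem{MT} T. Mark and B. Tosun, \emph{On contact type hypersurfaces in 4-space}, Invent. Math. \textbf{228} (2022), 493--534.
\bibitem{Massot} P. Massot, \emph{Geodesible contact structures on 3-manifolds}, Geom. Topol. \textbf{12} (2008), 1729--1776.
\bibitem{Nemethi} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.
\bibitem{Pinkham} H. Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.
\bibitem{Saveliev} N. Saveliev, \emph{Invariants for homology 3-spheres}, Encyclopaedia Math. Sci. \textbf{140}, Springer, 2002.
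\bibitem{Wu} H. Wu, \emph{Legendrian vertical circles in small Seifert spaces}, Commun. Contemp. Math. \textbf{8} (2006), 219--246.
\end{thebibliography}

\end{document}
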